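# Special weak Fano manifolds and the Springer resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the notion of special weak Fano manifolds from toric varieties to all weak Fano manifolds, and determine their structure in every dimension. A weak Fano manifold is special if and only if its anticanonical morphism is a smooth pull-back of the Springer resolution of a semisimple Lie algebra, twisted by a principal bundle. As a result, the non-Fano locus in its Kuranishi space is a union of smooth hypersurfaces indexed by the positive roots. The same method characterizes Springer resolutions of type ADE among crepant resolutions of affine varieties.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Special weak Fano manifolds. 4. The structure of special weak Fano manifolds. 5. Deformations of special weak Fano manifolds.

## 1. Introduction

The Hirzebruch surface $F_2$ is a compactification of $T^*\mathbb P^1$, the Springer resolution for $\mathfrak{sl}_2$, and it deforms to $\mathbb P^1\times\mathbb P^1$. Minagawa called a weak Fano manifold *weakened Fano* if it is not Fano but is the central fiber of a one-parameter family whose other fibers are Fano. He proved that a non-Fano weak Fano 3-fold is weakened Fano exactly when all its primitive crepant contractions are of $(0,2)$-type [Mi1, Mi2]. Sato classified the toric examples of dimension 3 [Sa1]. He then introduced *special* toric contractions in any dimension, and classified the special toric 4-folds [Sa2]. The following definition agrees with both notions, but needs no torus action.

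**Definition 1.1.** A primitive crepant contraction $\varphi:X\to\overline X$ of a smooth variety is *special* if the following hold:

1. Its exceptional locus is a prime divisor $E$, the image $S=\varphi(E)$ is smooth, and $E\to S$ is a $\mathbb P^1$-bundle.
2. $\mathcal O_E(E)\cong\omega_{E/S}$. Equivalently, $K_S\sim K_{\overline X}|_S$.

A non-Fano weak Fano manifold is *special* if all its primitive crepant contractions are special.

We show that the Lie-theoretic description of $F_2$ extends to all these manifolds. For a semisimple adjoint group $G$, let $\mu:\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution of its nilpotent cone.

**Definition 1.2.** A morphism $\pi:X\to Y$ is *of Springer type* for $G$ if there are a principal $G$-bundle $\mathcal P\to Y$ and a **smooth** equivariant morphism $\psi:\mathcal P\to\mathcal N$ such that, over $Y$,
$$X\cong(\mathcal P\times_{\mathcal N}\widetilde{\mathcal N})/G .$$

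**Theorem 1.3.** *Let $X$ be a smooth weak Fano $d$-fold which is not Fano, and let $\pi:X\to Y$ be its anticanonical morphism. The following are equivalent:*

1. *$X$ is special.*
2. *$\pi$ is of Springer type.*
3. *$X$ is weakened Fano, and every primitive crepant contraction satisfies Definition 1.1 (1).*

*In this case, let $E_1,\dots,E_r$ be the exceptional divisors of the primitive crepant contractions, and let $C_i$ be a fiber of $E_i$. Then one can take for $G$ the group with Cartan matrix $(-E_j\cdot C_i)$.*

Thus a condition on the extremal rays alone determines the local structure of the whole anticanonical morphism. Every fiber of $\pi$ is a Springer fiber, and $Y$ is a local complete intersection. Up to smooth factors, the singularities of $Y$ are Slodowy slices in $\mathcal N$. Every slice of type A occurs (Example 4.6). There is also a local version.

**Theorem 1.4.** *Let $\pi:X\to Y$ be a projective crepant resolution of a normal Gorenstein affine variety. Suppose that all primitive crepant contractions of $X$ over $Y$ are special, and that $E_j\cdot C_i\le 1$ for all $i,j$. Then $(-E_j\cdot C_i)$ is a Cartan matrix of type ADE, and $\pi$ is of Springer type for the corresponding group.*

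Neither theorem assumes a symplectic form, a group action or a conical structure. From Theorem 1.3 we obtain the exact locus of Fano deformations.

**Theorem 1.5** (Theorem 5.1). *Let $X$ be a special weak Fano manifold. The non-Fano locus in its Kuranishi space is a union of smooth hypersurfaces, one for each positive root of $G$. Their tangent hyperplanes form the Weyl arrangement of $G$, times a vector space.*

In particular, a non-Fano toric weak Fano manifold is weakened Fano if and only if it is special (Corollary 5.3). This covers the seven 4-folds left undecided in [Sa2].

For surfaces, the relation between rational double points and nilpotent cones is due to Brieskorn, Grothendieck and Slodowy [Sl]. Friedman and Morgan [FM] modified a torus bundle on a weak del Pezzo surface by a unipotent torsor, so that it descends to the singular model; see also [CL, DH]. Our construction starts from their idea. In higher dimensions the fibers of $\pi$ are not known in advance. We therefore construct a nilpotent section together with the bundle, and use it to control all contracted curves.

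Theorem 1.3 can be viewed as a birational counterpart of the theorem of Occhetta, Solá Conde, Watanabe and Wiśniewski [OSWW], by which a Fano manifold whose elementary contractions are all $\mathbb P^1$-bundles is a complete flag manifold. We borrow from them the use of a Cartan matrix and of Demazure's lemma. Similar computations on $\widetilde{\mathcal N}$ appear in [Br]. A different characterization of nilpotent cones, among homogeneous symplectic complete intersections, is due to Namikawa [Na].

We do not characterize the weakened Fano manifolds that are not special. Example 5.4 shows that, already in dimension 4, no criterion in terms of neighborhoods of the exceptional loci can do so. We also do not know whether a non-simply laced group occurs in Theorem 1.3.

Section 2 collects facts on Springer fibers and on descent. Section 3 constructs the root system and computes the cohomology of the line bundles attached to the roots. Section 4 proves the structure theorems, and Section 5 deals with deformations.

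## 2. Preliminaries

We work over $\mathbb C$. A $\mathbb P^1$-bundle is a smooth projective morphism with fibers $\mathbb P^1$. For the cone and contraction theorems, the negativity lemma and Kawamata–Viehweg vanishing, see [KM]. If $\pi:X\to Y$ is a projective crepant resolution, then $\mathrm{NE}(X/Y)$ is spanned by finitely many extremal rays. Their contractions are the *primitive crepant contractions* over $Y$.

Let $G\supset B\supset T$ be a semisimple adjoint group, a Borel subgroup and a maximal torus. Let $U\subset B$ be the unipotent radical and $\mathfrak n$ its Lie algebra. Denote the simple roots by $\alpha_i$, the minimal parabolic subgroups by $P_i$, and the sum of the positive roots by $2\rho$. For $\lambda$ in the root lattice, put $M_\lambda=G\times^B\mathbb C_\lambda$. We use the same symbol on flag bundles and on $\widetilde{\mathcal N}$.

The fibers of $G/B\to G/P_i$ are the *lines of type $i$*. On them, $M_\lambda$ has degree $-\langle\lambda,\alpha_i^\vee\rangle$. The bundle $M_{\alpha_i}$ is the relative canonical bundle of $G/B\to G/P_i$.

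We recall the following facts on $\widetilde{\mathcal N}=G\times^B\mathfrak n=T^*(G/B)$ (see [CG, Chapter 3]).

- It has an exact invariant symplectic form $\varpi$, with moment map $\mu$.
- The Springer fiber $\mathcal B_e=\mu^{-1}(e)\subset G/B$ satisfies $\dim Ge+2\dim\mathcal B_e=\dim\mathcal N$.
- The $\alpha_i$-component of an element of $\mathfrak n$ defines a section of $M_{\alpha_i}$. Its zero divisor $D_i$ is a $\mathbb P^1$-bundle over $T^*(G/P_i)$. The fibers are exactly the lines of type $i$ contained in Springer fibers.

**Lemma 2.1.** *Any two points of $\mathcal B_e$ are joined by a chain of at most $\dim G/B$ lines contained in $\mathcal B_e$.*

*Proof.* Choose a reduced word for their relative position. There is a unique chain of lines of this type joining them. By uniqueness, $\exp(\mathbb Ce)$ fixes its vertices. A unipotent group with two fixed points on a line fixes the line pointwise. ∎

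A vector bundle is *numerically flat* over a base if it and its dual are relatively nef.

**Theorem 2.2** ([GKPT, Theorem 1.2]). *Let $f:Z\to Z'$ be a projective birational morphism of normal quasi-projective varieties, with $Z'$ klt. Every vector bundle on $Z$ that is numerically flat over $Z'$ is the pull-back of a vector bundle on $Z'$.*

The same conclusion holds when $f$ is a $\mathbb P^1$-bundle, by cohomology and base change. In both cases, a principal $G$-bundle descends as soon as its adjoint bundle does. Indeed, $GL(\mathfrak g)/G$ is affine and $f_*\mathcal O_Z=\mathcal O_{Z'}$, so the reduction to $G$ descends.

We use the following construction several times. Let $Z\to Z'$ be projective. Suppose that divisors $E_1,\dots,E_r\subset Z$ are $\mathbb P^1$-bundles whose fibers, again called lines of type $i$, are contracted in $Z'$. For a word $w=(i_1,\dots,i_l)$, define the reduced *chain space*
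$$Z_w=\{(z_0,\dots,z_l)\mid z_{j-1}\text{ and }z_j\text{ lie on one line of type }i_j\text{ for all }j\}.$$
It is projective over $Z'$. Let $q$ and $q'$ be its first and last projections to $Z$. Let $V$ be a vector bundle or a $G$-bundle that is trivial on every line. Then $V|_{E_i}$ descends along the $\mathbb P^1$-bundle, so transport along lines gives
$$q^*V\cong q'^*V. \tag{2.1}$$
This isomorphism preserves the global sections of $V$, or of its adjoint bundle.

Finally, we need two cases of Demazure's lemma [De].

**Lemma 2.3.** *Let $p:E\to S$ be a $\mathbb P^1$-bundle and $A$ a line bundle of degree $a\in\{0,1\}$ on the fibers. Then $H^k(E,A)\cong H^{k+1}(E,A\otimes\omega_p^{a+1})$ for all $k$.*

*Proof.* It suffices to show that $R^1p_*(A\otimes\omega_p^{a+1})\cong p_*A$. This is clear for $a=0$. For $a=1$, put $V=p_*A$, so that $\omega_p=A^{-2}\otimes p^*\det V$. By relative duality, the left side is $V^*\otimes\det V\cong V$. ∎

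## 3. Special weak Fano manifolds

In this section and in Propositions 4.1–4.4, $\pi:X\to Y$ is in one of the following situations:

- **(P)** $X$ is a special weak Fano $d$-fold and $\pi$ is its anticanonical morphism.
- **(A)** $\pi$ is as in Theorem 1.4, and $d=\dim X$.

In both cases $H^k(X,\mathcal O_X)=0$ for $k>0$. Let $p_i:E_i\to S_i$ $(1\le i\le r)$ be the $\mathbb P^1$-bundles of the primitive crepant contractions. Put $\omega_i=\omega_{E_i/S_i}$, and let $s_i$ be the canonical section of $\mathcal O_X(E_i)$. The fibers $C_i$ of $p_i$ are the lines of type $i$. Their classes span $\mathrm{NE}(X/Y)$.

**Proposition 3.1.** *The matrix $a_{ij}=-E_j\cdot C_i$ is a Cartan matrix of finite type.*

*Proof.* We have $a_{ii}=2$. Since $K_{S_i}$ is pulled back from $Y$, the variety $S_i$ is not covered by rational curves contracted in $Y$. A line of type $j\ne i$ is not contracted by $p_i$. Hence no union of lines of type $j$ inside $E_i$ maps onto $S_i$.

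In particular $E_i\ne E_j$, so $a_{ij}\le0$. Suppose that $a_{ij}<0$ and $a_{ji}=0$. Then $E_i\cap E_j$ maps onto $S_i$ and is a union of lines of type $j$, which is impossible. Thus $(a_{ij})$ is a generalized Cartan matrix.

Suppose that an indecomposable block is not of finite type. By [Ka, Theorem 4.3], there is a nonzero vector $u\ge0$ with $\sum_ja_{ij}u_j\le0$ for all $i$. Then $\sum u_jE_j$ is effective, exceptional and $\pi$-nef. This contradicts the negativity lemma. ∎

Let $G$ be the adjoint group with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. For $\lambda=\sum b_i\alpha_i$ in the root lattice, put
$$L_\lambda=\mathcal O_X\Big(\sum b_iE_i\Big),\qquad\text{so that}\qquad L_\lambda\cdot C_i=-\langle\lambda,\alpha_i^\vee\rangle .$$
Then $L_{-\lambda}$ is $\pi$-nef for dominant $\lambda$, and $L_{-2\rho}$ is $\pi$-ample. For $\gamma\le\beta$, that is, when $\beta-\gamma$ is a sum of simple roots, there is a natural inclusion $L_\gamma\subset L_\beta$. Note that a line bundle on $E_j$ of degree $-1$ on the lines has no cohomology and no direct images on $Y$.

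**Lemma 3.2.** *We have $H^k(S_i,\mathcal O_{S_i})=0$ for all $i$ and all $k>0$. Moreover, each connected component of the Dynkin diagram contains an index $i$ for which $\mathcal O_Y\to\pi_*\mathcal O_{E_i}$ is surjective.*

*Proof.* Fix a component, and let $\theta_s$ be its dominant short root. By Kawamata–Viehweg vanishing, $L_{-\theta_s}$ has no higher direct images.

If $\beta$ is a short positive root which is not simple, then $\langle\beta,\alpha_j^\vee\rangle=1$ for some $j$, and $\beta-\alpha_j$ is again a short positive root. The quotient $L_{-\beta+\alpha_j}/L_{-\beta}$ is a line bundle on $E_j$ of degree $-1$ on the lines. Descending from $\theta_s$, we find $i$ with $R^k\pi_*\mathcal O_X(-E_i)=0$ for all $k>0$. This gives the second assertion, and also $R^k\pi_*\mathcal O_{E_i}=0$ for $k>0$.

Hence a general fiber of $S_i\to\pi(E_i)$ has no higher cohomology of its structure sheaf. It is smooth and projective with trivial canonical bundle, so it is finite. If $j$ and $l$ are adjacent, then $E_j\cap E_l$ maps onto both $S_j$ and $S_l$, so $\pi(E_j)=\pi(E_l)$. Therefore every $S_j$ is generically finite over its image in $Y$.

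Thus $-K_{S_j}$ is nef and big in case (P), and nef and big over $Y$ in case (A). Kawamata–Viehweg vanishing finishes the proof. ∎

The sequence $0\to\mathcal O_X\to L_{\alpha_i}\to\omega_i\to0$ now gives
$$H^0(L_{\alpha_i})=H^0(\mathcal O_X),\qquad H^1(L_{\alpha_i})=H^1(E_i,\omega_i)=H^0(\mathcal O_{S_i}),\qquad H^k(L_{\alpha_i})=0\quad(k\ge2).\tag{3.1}$$

**Proposition 3.3.** *For positive roots $\gamma\le\beta$, the inclusion $L_\gamma\subset L_\beta$ induces isomorphisms on all cohomology groups.*

*Proof.* Call such an inclusion *good*. It suffices to treat simple $\gamma$. We use induction on the height of $\beta$.

First let $\beta=\alpha_i+\alpha_j$, labeled so that $\langle\alpha_i,\alpha_j^\vee\rangle=-1$. Then $L_\beta|_{E_j}$ has degree $-1$ on the lines, so $L_{\alpha_i}\subset L_\beta$ is good. If $i$ and $j$ are joined by a simple edge, the other inclusion is good by symmetry.

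Otherwise we are in case (P). Put $\Gamma=E_j|_{E_i}$. The space $H^1(E_i,\omega_i)=\mathbb C$ is spanned by the relative Chern class of $\Gamma$, because $\Gamma\cdot C_i\neq0$. This class is the coboundary of the logarithmic differentials of local equations of $\Gamma$. It therefore vanishes in $H^1(E_i,\omega_i(\Gamma))=H^1(L_\beta|_{E_i})$. Since $H^1(L_{\alpha_i})\to H^1(L_\beta)$ is onto, the map $H^1(L_\beta)\to H^1(L_\beta|_{E_i})$ is zero. So $H^1(L_{\alpha_j})\to H^1(L_\beta)$ is a surjection of one-dimensional spaces. By (3.1), $L_{\alpha_j}\subset L_\beta$ is good.

Now let $\beta$ have height at least 3. Choose $j$ with $m=\langle\beta,\alpha_j^\vee\rangle>0$. We claim that $L_\beta|_{E_j}$ has no cohomology. This is clear if $m=1$. If $m\in\{2,3\}$, then $\delta=\beta-m\alpha_j$ and $\delta+\alpha_j$ are positive roots of smaller height. By induction, $A=L_{\delta+\alpha_j}|_{E_j}$ has no cohomology. It has degree $m-2$ on the lines, and $L_\beta|_{E_j}=A\otimes\omega_j^{m-1}$. So Lemma 2.3 proves the claim.

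Thus $L_{\beta-\alpha_j}\subset L_\beta$ is good. By induction, so is $L_\gamma\subset L_\beta$ whenever $\gamma\le\beta-\alpha_j$. The only remaining possibility is $\gamma=\alpha_j$. Choose $\alpha_l$ adjacent to $\alpha_j$ in the support of $\beta$. The inclusions
$$L_{\alpha_l}\subset L_\beta,\qquad L_{\alpha_l}\subset L_{\alpha_j+\alpha_l},\qquad L_{\alpha_j}\subset L_{\alpha_j+\alpha_l}$$
are good, hence so is $L_{\alpha_j}\subset L_\beta$. ∎

In particular, $H^2(L_\beta)=0$ for all positive roots $\beta$. For each simple factor of $G$, with highest root $\theta$, we identify all its groups $H^1(L_\beta)$ with $H=H^1(L_\theta)$. These identifications are compatible with all the inclusions.

By (3.1) and Lemma 3.2, $H$ is a cyclic $H^0(\mathcal O_Y)$-module. Fix a generator $\eta$. Its image $\eta_i$ in $H^0(\mathcal O_{S_i})$ generates this module, so **$\eta_i$ vanishes nowhere**.

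## 4. The structure of special weak Fano manifolds

The line bundles $L_\lambda$ define a principal $T$-bundle $\mathcal T$ on $X$. We first lift it to $B$, together with a nilpotent section.

**Proposition 4.1.** *There are a $B$-bundle $\mathcal Q_B$ lifting $\mathcal T$ and a section $e$ of $\mathcal Q_B\times^B\mathfrak n$ with the following properties:*

1. *The $\alpha_i$-component of $e$ is $s_i$.*
2. *The induced $G$-bundle $\mathcal Q$ is trivial on every line. On a line of type $i$, the section $\sigma:X\to\mathcal Q/B$ defined by $\mathcal Q_B$ is an isomorphism onto a line of type $i$ in $G/B$.*

*Proof.* Lifts of $\mathcal T$ are torsors under $\mathcal U=\mathcal T\times^TU$. The height filtration of $\mathcal U$ is central, with quotients
$$\mathcal G_h=\bigoplus_{\mathrm{ht}\,\beta=h}\mathfrak g_\beta\otimes L_\beta .$$
Choose nonzero $x_i\in\mathfrak g_{\alpha_i}$. Put $x=\sum x_i$ and $e_0=\sum x_i\otimes s_i\in H^0(\mathcal G_1)$.

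On an affine open cover, we seek a cocycle $(u_{ab})$ in $\mathcal U$ and local sections $e_a\equiv e_0$ modulo height $>1$, such that $e_a=\mathrm{Ad}(u_{ab})e_b$. We may treat each simple factor separately. At stage $h$ we construct $u$ modulo height $>h$ and $e$ modulo height $>h+1$. Stage 0 is trivial.

Assume stage $h-1$. The cocycle lifts modulo height $>h$, since $H^2(\mathcal G_h)=0$. Lift the $e_a$ arbitrarily. The errors $\mathrm{Ad}(u_{ab})e_b-e_a$ form a cocycle in $\mathcal G_{h+1}$. Changing the lift of $u$ by a cocycle $\xi$ in $\mathcal G_h$ changes the errors by $[\xi,e_0]$. By Proposition 3.3, the induced map $H^1(\mathcal G_h)\to H^1(\mathcal G_{h+1})$ is
$$[\,\cdot\,,x]\otimes\mathrm{id}:\ \mathfrak g_h\otimes H\to\mathfrak g_{h+1}\otimes H,$$
where $\mathfrak g_h$ is the sum of the root spaces of height $h$. Since $x$ is a principal nilpotent element, this map is surjective by $\mathfrak{sl}_2$-theory. So we can make the errors a coboundary, and remove them by changing the $e_a$.

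At stage 1, we start from the trivial lift and choose $\xi$ of class $x\otimes\eta$. This is allowed because $[x,x]=0$. The induction then gives $\mathcal Q_B$ and $e$ satisfying (1).

Let $C$ be a line of type $i$. The bundle $\mathcal T|_C$ is isomorphic to the tautological $T$-bundle on $P_i/B$. Its lifts to the Borel subgroup of the Levi quotient of $P_i$ are classified by $H^1(C,L_{\alpha_i}|_C)=\mathbb C$, and $T$ permutes the nonzero classes transitively. The tautological lift induces the trivial Levi bundle, so its class is nonzero. The class of our lift is a value of $\eta_i$, which is also nonzero. Hence our Levi bundle is trivial on $C$.

Since $H^1(C,\mathcal O_C)=0$, the induced $P_i$-bundle is trivial on $C$. Then $\sigma$ maps $C$ to $P_i/B$. Its degree is one, because $\sigma^*M_{\alpha_i}=L_{\alpha_i}$. ∎

The next step passes from lines to arbitrary contracted curves.

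**Proposition 4.2.** *The pair $(\mathcal Q,e)$ descends to $Y$.*

*Proof.* Let $Z\subset\mathcal Q/B$ be the closed set of pairs $(x,\mathfrak b')$ with $e(x)\in\mathfrak b'$. Its fibers over $X$ are Springer fibers. For a word $w$, use (2.1) to transport $\sigma(x_l)$ to the fiber over $x_0$. This defines a morphism
$$\tau_w:X_w\to Z\quad\text{over }Y,\qquad\text{with}\quad\tau_w^*M_\lambda\cong q'^*L_\lambda .$$

*The images of the $\tau_w$ with $w$ of length at most $\dim G/B$ cover $Z$.* Indeed, given $(x_0,\mathfrak b')\in Z$, join $\sigma(x_0)$ to $\mathfrak b'$ as in Lemma 2.1. Let the first line have type $i$. Since it lies in the Springer fiber, the $\alpha_i$-component of $e(x_0)$ vanishes, so $x_0\in E_i$. By Proposition 4.1 (2), the line of type $i$ through $x_0$ maps onto this first line, and $e$ is constant along it. Repeating this argument lifts the whole chain to $X$.

It follows that
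$$M_{-\lambda}|_Z\ \text{ is nef over }Y\text{ for every dominant }\lambda. \tag{4.1}$$

Let $\Gamma$ be a smooth projective curve mapping to a fiber of $\pi$. Suppose that the pull-back of $\mathrm{ad}\,\mathcal Q$ to $\Gamma$ is not semistable. The part $\mathfrak p$ of nonnegative slopes in its Harder–Narasimhan filtration is a bundle of parabolic subalgebras [AB, §10]. It has positive degree and contains every global section, in particular $e$.

After a finite cover of $\Gamma$, we can choose at the generic point a Borel subalgebra of $\mathfrak p$ containing $e$. By properness, this gives a lift $\Gamma\to Z$. Then $\det\mathfrak p$ is the pull-back of $M_\lambda$, where $\lambda$ is the sum of the roots of the nilradical of $\mathfrak p$. This weight is dominant, so $\deg\mathfrak p>0$ contradicts (4.1).

Thus $\mathrm{ad}\,\mathcal Q$ is semistable of degree zero on every such curve. It is therefore numerically flat over $Y$, and Theorem 2.2 applies. The section $e$ descends because $\pi_*\mathcal O_X=\mathcal O_Y$. ∎

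Let $\mathcal P\to Y$ be the descended bundle, and put $\widehat X=X\times_Y\mathcal P$. The sections $e$ and $\sigma$ give an equivariant commutative square
$$\begin{array}{ccc}\widehat X&\xrightarrow{\ \widetilde\psi\ }&\widetilde{\mathcal N}\\ {\scriptstyle\widehat\pi}\downarrow&&\downarrow{\scriptstyle\mu}\\ \mathcal P&\xrightarrow{\ \psi\ }&\mathcal N.\end{array}\tag{4.2}$$
Write $\widehat E_i\to\widehat S_i$ for the base change of $p_i$. By Proposition 4.1, $\widetilde\psi^*D_i=\widehat E_i$, and $\widetilde\psi$ maps lines isomorphically onto lines. In other words,
$$\widehat E_i=\widehat S_i\times_{T^*(G/P_i)}D_i. \tag{4.3}$$
As in the last proof, chains of lines lift along $\widetilde\psi$ from any starting point. Since $L_{-2\rho}$ is $\pi$-ample, each fiber $\widehat\pi^{-1}(y)$ maps **finitely onto** $\mathcal B_{\psi(y)}$.

**Proposition 4.3.** *The morphism $\widetilde\psi$ is smooth.*

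*Proof.* (a) *The rank of $d\widetilde\psi$ is constant along each line $C\subset\widehat E_i$.* Consider the filtration $T_C\subset T_{\widehat E_i}|_C\subset T_{\widehat X}|_C$ and its analogue on $\widetilde{\mathcal N}$. The map $d\widetilde\psi$ is an isomorphism on the two outer graded pieces. On the middle piece it is a map of trivial bundles on $\mathbb P^1$, so it has constant rank.

(b) Put $\widehat\varpi=\widetilde\psi^*\varpi$, viewed as a map $T_{\widehat X}\to\Omega_{\widehat X}$. On a line $\ell\subset D_i$, there is no nonzero map from $T_\ell=\mathcal O(2)$ to $\Omega_{D_i}|_\ell$. Hence $\varpi$ identifies $T_\ell$ with the conormal bundle of $D_i$. Therefore $\widehat\varpi$ identifies $T_{\widehat E_i/\widehat S_i}$ with the conormal bundle of $\widehat E_i$. So there is a unique section
$$v_i\in H^0\big(\widehat E_i,\,T_{\widehat E_i/\widehat S_i}(\widehat E_i)\big)\subset H^0\big(T_{\widehat X}(\widehat E_i)|_{\widehat E_i}\big)$$
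which maps to the polar part of $ds_i/s_i$. Let $\kappa_i\in H^1(T_{\widehat X})$ be its coboundary; on surfaces, such classes appear in [BW]. With the appropriate sign convention,
$$\widehat\varpi(\kappa_i)=c_1(\widehat E_i)\in H^1(\Omega_{\widehat X}). \tag{4.4}$$
Thus a linear combination $\kappa$ of the $\kappa_i$ maps to $c_1(L_{-2\rho})$.

(c) Let $y\in\mathcal P$ and $k=\dim\mathcal B_{\psi(y)}$. Let $F\subset\widehat\pi^{-1}(y)$ be irreducible and closed of dimension $k$. *We claim that $\widetilde\psi$ is smooth at a general point $x\in F$.*

Take a resolution $\nu:F'\to F$. The form $\widehat\varpi$ induces a map $\epsilon:\nu^*T_{\widehat X}\to\Omega_{F'}$. The map $\wedge^k\epsilon$ sends $\nu^*\kappa^k$ to $\nu^*c_1(L_{-2\rho})^k$, which is nonzero in $H^k(F',\Omega^k_{F'})$. Hence $\epsilon$ is generically surjective.

Put $z=\widetilde\psi(x)$ and $\Lambda=d\widetilde\psi(T_xF)$. This is a $k$-dimensional subspace of $\ker d\mu$. It is isotropic, because $\varpi$ is exact and holomorphic 1-forms on $F'$ are closed. Since $\mu$ is the moment map, $\mathfrak gz\subset\Lambda^\perp$. Moreover,
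$$\dim(\Lambda+\mathfrak gz)\ge k+\dim G\psi(y)=\dim\widetilde{\mathcal N}-k .$$
So $\Lambda^\perp=\Lambda+\mathfrak gz$, and this space lies in the image of $d\widetilde\psi$ by equivariance. The surjectivity of $\epsilon$ at $x$ says that the image of $d\widetilde\psi$ maps onto $T_z\widetilde{\mathcal N}/\Lambda^\perp=\Lambda^*$. This proves the claim.

(d) Let $x\in\widehat\pi^{-1}(y)$ be arbitrary. The end points of chains of length at most $\dim G/B$ starting at $x$ form a closed set. It maps onto $\mathcal B_{\psi(y)}$, so it contains some $F$ as in (c). By (a), the rank of $d\widetilde\psi$ is constant on this set. Hence $\widetilde\psi$ is smooth at $x$. ∎

**Proposition 4.4.** *The square (4.2) is cartesian, and $\psi$ is smooth.*

*Proof.* Let $m$ be the relative dimension of $\widetilde\psi$. Let $y\in\mathcal P$ and $k=\dim\mathcal B_{\psi(y)}$. The preimage in $\widehat X$ of $\psi^{-1}(\psi(y))$ has dimension at most $m+k$, and its fibers under $\widehat\pi$ have dimension $k$. So $\dim\psi^{-1}(\psi(y))\le m$.

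We can therefore add $m$ functions near $y$ to $\psi$, and obtain a map to $\mathcal N\times\mathbb A^m$ which is quasi-finite at $y$. After étale localization it becomes a finite morphism $h:Y'\to N'$. Here $Y'$ is an étale neighborhood of $y$, and $N'$ is affine and étale over $\mathcal N\times\mathbb A^m$.

Let $X'\to Y'$ and $\mu':\widetilde N'\to N'$ be the base changes of $\widehat\pi$ and $\mu$. The induced map $\widetilde h:X'\to\widetilde N'$ is proper with finite fibers, between smooth varieties of the same dimension. Hence $\mathcal A=\widetilde h_*\mathcal O_{X'}$ is a vector bundle.

By (4.3), over the preimage of $D_i$ the map $\widetilde h$ is a base change from the base of the $\mathbb P^1$-bundle. So $\mathcal A$ is trivial on every line of $\widetilde N'$. Fix a point $z_0\in\widetilde N'$. By (2.1), $q'^*\mathcal A$ is trivial on the spaces of chains starting at $z_0$. By Lemma 2.1, finitely many of these spaces cover the Springer fiber through $z_0$. Thus $\mathcal A$ is numerically flat over $N'$.

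By Theorem 2.2, $\mu'_*\mathcal A=h_*\mathcal O_{Y'}$ is locally free and $\mu'^*h_*\mathcal O_{Y'}\cong\mathcal A$. This means that $h$ is flat and $X'=Y'\times_{N'}\widetilde N'$. So (4.2) is cartesian and $\psi$ is flat. The fibers of $\psi$ are fibers of $\widetilde\psi$, hence smooth. ∎

This proves Theorem 1.4, and (1) ⇒ (2) of Theorem 1.3 with the stated group. We turn to the converse.

**Proposition 4.5.** *If a projective crepant resolution $\pi:X\to Y$ is of Springer type, then all its primitive crepant contractions are special.*

*Proof.* We have $X\subset\mathcal P/B$. The divisors $D_i$ induce smooth divisors on $X$, possibly empty or disconnected. Each connected component $E$ is a $\mathbb P^1$-bundle over a smooth subvariety $S\subset\mathcal P/P_i$, with normal bundle $\omega_{E/S}$. Since $M_{-2\rho}$ is $\pi$-ample, every extremal ray $R$ of $\mathrm{NE}(X/Y)$ has $E\cdot R<0$ for some such $E$.

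Let $\Gamma$ be a curve with class in $R$. Then $\Gamma\subset E$. Suppose that $\Gamma$ is not a fiber of $E\to S$. Pull back $E\to S$ to the normalization of $\Gamma$. We obtain a ruled surface with a section of self-intersection $-E\cdot\Gamma>0$. This section is big, so it is numerically a positive multiple of a fiber plus an effective class. By extremality, the fiber class lies in $R$. This is absurd, since a relatively ample class from $\mathcal P/P_i$ vanishes on the fibers but not on $\Gamma$.

So the contraction $\varphi$ of $R$ contracts exactly the fibers of $E\to S$. Finally, $R^1\varphi_*\mathcal O_X(-E)=0$ by Kawamata–Viehweg vanishing, which shows that $S\cong\varphi(E)$. ∎

**Example 4.6.** Let $N\ge n\ge2$, $V=\mathbb C^n$ and $G=PGL_n$. Put
$$\mathcal P=\{(e,[v_1:\dots:v_N])\in\mathcal N\times\mathbb P(V^{\oplus N})\mid v_1,\dots,v_N\text{ generate the }\mathbb C[e]\text{-module }V\}.$$
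The group $G$ acts freely, and the projection $\mathcal P\to\mathcal N$ is smooth and surjective. The quotient $Y$ is the projective GIT quotient of $\mathcal N\times V^{\oplus N}$ by $GL_n$ for the determinant character. Its anticanonical bundle is given by $\det^N$, so it is ample.

The corresponding $X$ parametrizes flags of submodules of $\mathbb C[z]^{N}$ of colengths $1,\dots,n$, with quotients supported at $0$. It is the familiar convolution variety of the affine Grassmannian, an iterated $\mathbb P^{N-1}$-bundle. It is a special weak Fano $n(N-1)$-fold, and every Slodowy slice of $\mathfrak{sl}_n$ occurs on $Y$. For $n=N=2$ we recover $F_2$.

## 5. Deformations of special weak Fano manifolds

Weak Fano manifolds have unobstructed deformations [San, Theorem 1.1]. So the Kuranishi family $\mathcal X\to\Delta$ of $X$ has a ball $\Delta$ as base. We shrink $\Delta$ freely, and write $X_t$ for the fibers. The following theorem extends the picture known for $(-2)$-curves on surfaces [BW].

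**Theorem 5.1.** *Let $X$ be a special weak Fano $d$-fold. For each positive root $\beta=\sum b_i\alpha_i$ there is a holomorphic function $f_\beta$ on $\Delta$, vanishing at $0$, such that the following hold:*

1. *At $0$, the differentials $df_{\alpha_i}$ are linearly independent, and $df_\beta=\sum b_i\,df_{\alpha_i}$.*
2. *$X_t$ is Fano if and only if $f_\beta(t)\ne0$ for all $\beta$.*

*In particular, $X$ is weakened Fano.*

*Proof.* Since $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$, the bundles $L_\lambda$ extend to line bundles $\mathcal L_\lambda$ on $\mathcal X$. By (3.1) and Proposition 3.3, $h^0(L_\beta)=h^1(L_\beta)=1$, and the other cohomology groups vanish. So the cohomology of $\mathcal L_\beta$ is computed, compatibly with base change, by a complex
$$\mathcal O_\Delta\xrightarrow{\ f_\beta\ }\mathcal O_\Delta\qquad\text{with }f_\beta(0)=0 .$$
We choose its bases to restrict at $0$ to $\prod s_i^{b_i}$ and $\eta$.

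(1) For $\kappa\in H^1(T_X)$, the class $df_\beta(\kappa)\,\eta$ is the obstruction to extending $\prod s_i^{b_i}$ in the direction $\kappa$. Multiplying local extensions of the $s_i$ gives $df_\beta=\sum b_i\,df_{\alpha_i}$.

The sections $v_j$ in the proof of Proposition 4.3 are $G$-invariant, so they descend to $X$. Let $\overline\kappa_j\in H^1(T_X)$ be their coboundaries. The obstruction to extending $s_i$ is, up to sign, the image of $\overline\kappa_j$ in
$$H^1(E_i,\mathcal O_{E_i}(E_i))\cong H^1(C_i,\mathcal O_{C_i}(E_i)).$$
Lift $C_i$ to a line $C\subset\widehat X$. The map $T_{\widehat X}|_C\to\Omega_C$ induced by $\widehat\varpi$ is the projection to $\mathcal O_C(\widehat E_i)$, followed by an isomorphism. By (4.4), $df_{\alpha_i}(\overline\kappa_j)=c_i\,(E_j\cdot C_i)$ for a constant $c_i\ne0$ independent of $j$. The Cartan matrix is invertible, so (1) follows.

(2) Suppose that $f_\beta(t)=0$. Then $\mathcal L_\beta|_{X_t}$ has a nonzero section. It is not numerically trivial, and $(-K_X)^{d-1}\cdot L_\beta=0$. So $X_t$ is not Fano.

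For the converse, note that $H^2(\mathcal X,\mathcal L_\beta)=0$ and that $H^1(\mathcal X,\mathcal L_\beta)\to H^1(X,L_\beta)$ is surjective. Hence, by induction along the height filtration, $\mathcal Q_B$ extends to a $B$-bundle on $\mathcal X$. Let $\mathcal V$ be the adjoint bundle of the induced $G$-bundle.

By Proposition 4.2, $\mathcal V|_X$ is a pull-back from $Y$. For $m\gg0$, the bundles $\mathcal O_X(-mK_X)$ and $\mathcal V|_X(-mK_X)$ are therefore globally generated with vanishing $H^1$. Also $L_{-2\rho}(-mK_X)$ is ample. Global generation and ampleness then persist on all $X_t$.

Suppose that $f_\beta(t)\neq0$ for all $\beta$. Then $H^1(X_t,\mathcal L_\beta)=0$ for all positive roots, so the $B$-bundle on $X_t$ reduces to $T$. Thus each $\mathcal L_{\pm\alpha_i}$ is a direct summand of $\mathcal V$ on $X_t$.

If a curve $C\subset X_t$ had $K_{X_t}\cdot C=0$, then $\mathcal V|_C$ would be globally generated. So every $\mathcal L_{\alpha_i}$ would have degree zero on $C$. This contradicts the ampleness of $\mathcal L_{-2\rho}(-mK_{X_t})$. Hence the semiample divisor $-K_{X_t}$ is ample.

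Finally, a small disc through $0$ transverse to all the hypersurfaces $\{f_\beta=0\}$ shows that $X$ is weakened Fano. ∎

**Proposition 5.2.** *On a weakened Fano $d$-fold, every primitive crepant contraction satisfying Definition 1.1 (1) is special.*

*Proof.* Write $\mathcal O_E(E)=\omega_{E/S}\otimes p^*\mathcal M$, where $p:E\to S$ is the bundle map. Then $H^0(\mathcal O_E(E))=0$ and $H^1(\mathcal O_E(E))=H^0(S,\mathcal M)$.

Take a family over a disc, with coordinate $t$, whose fibers for $t\neq 0$ are Fano. The divisor $E$ does not deform to these fibers, since $(-K_X)^{d-1}\cdot E=0$. So for some $m\ge1$ it extends to a divisor $E'$ over $\mathbb C[t]/(t^m)$, and the obstruction to extending it further is a nonzero section $o$ of $\mathcal M$.

The fiber $C$ over $b\in S$ has normal bundle $\mathcal O^{d-2}\oplus\mathcal O(-2)$. Near $C$, the relative Douady space is therefore defined by one equation $g(z,t)=0$, with $z\in\mathbb C^{d-2}$. The deformations of $C$ inside $E'$ form a subspace which is smooth of relative dimension $d-2$ over $\mathbb C[t]/(t^m)$. Hence $g=t^mu$.

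Up to a unit, $u(z,0)$ is the obstruction to extending the corresponding fiber one order further. Under $H^1(N_{C/X})\cong H^1(\mathcal O_C(E))$, this obstruction is the value of $o$. If $o(b)=0$, then $u$ vanishes at the origin but not identically on $\{t=0\}$. So $u$ has zeros with $t\neq0$, and these give $K$-trivial curves on Fano fibers. This is a contradiction. Hence $o$ trivializes $\mathcal M$. ∎

*Proof of Theorem 1.3.* Propositions 4.4 and 4.5 give (1) ⇔ (2). Theorem 5.1 and Proposition 5.2 give (1) ⇔ (3). ∎

**Corollary 5.3.** *A smooth toric weak Fano $d$-fold is weakened Fano if and only if it is special. In particular, the 4-folds $\mathcal Z_{12},\mathcal Z_{13},\mathcal Z_{18},\mathcal Z_{21},\mathcal Z_{23},\mathcal Z_{25},\mathcal Z_{26}$ of [Sa2] are weakened Fano.*

*Proof.* A primitive crepant contraction corresponds to an extremal primitive relation $x_1+\dots+x_a=\sum b_jy_j$ with $\sum b_j=a$. An invariant nontrivial fiber is $\mathbb P^{a-1}$, with normal bundle the sum of the $\mathcal O(-b_j)$ and a trivial bundle. This bundle has $H^1=0$ unless the relation has the form $x_1+x_2=2x$. When $H^1=0$, the fiber survives in every small deformation [Ko], so $X$ is not weakened Fano. In the remaining case Definition 1.1 (1) holds, and Theorem 1.3 applies.

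It remains to compare our definition with [Sa2]. For a relation $x_1+x_2=2x$, Definition 1.1 (2) says that $D_x+D_{x_1}+D_{x_2}$ is trivial on $E=D_x$. This means that some character $m$ takes the value $-1$ on $x,x_1,x_2$ and vanishes on the other rays adjacent to $x$. Such a character is a section of $-K_X|_E$. It extends to $X$ because $-K_X$ is nef, so $m\ge-1$ on all rays. Also $S$ is weak Fano by the proof of Lemma 3.2. Thus the two definitions agree. ∎

We end by showing that, beyond the special case, being weakened Fano is not determined by neighborhoods of the exceptional loci.

**Example 5.4.** Let $X'$ be the compactification $\mathbb P(T^*\mathbb P^2\oplus\mathcal O)$ of $T^*\mathbb P^2$. It is a weak Fano 4-fold whose anticanonical morphism contracts only the zero section. By the Euler sequence, it deforms to $\mathbb P^2\times\mathbb P^2$. We construct a weak Fano 4-fold $X$ with an analytically isomorphic neighborhood of the exceptional locus, which is not weakened Fano.

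Let $W\subset\mathbb P^2\times\mathbb P^2$ be the flag 3-fold, and put $A=\mathcal O_W(1,1)$. Let $\widetilde X\to W$ be the Weierstrass fibration $y^2=x^3+ax+b$, with general $a\in H^0(4A)$ and $b\in H^0(6A)$. It is smooth, and $-K_{\widetilde X}=A$. The coordinate $x/y$ identifies a neighborhood of the zero section $D\cong W$ with a neighborhood of the zero section in $A^{-1}$. The total space of $A^{-1}$ is the blow-up of $T^*\mathbb P^2$ along its zero section.

The divisor $A+D$ is trivial on $D$. It is positive on all curves not contained in $D$, since the elliptic fibers are irreducible. So the fibers of the first projection $D\to\mathbb P^2$ span a $K$-negative extremal ray. Its contraction is a smooth projective 4-fold $X$, containing a plane $P$ with the required neighborhood. The divisor $-K_X$ pulls back to $A+D$, and $(A+D)^4=6$. Hence $X$ is weak Fano, and its anticanonical morphism contracts only $P$.

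The first projection induces $g:X\to\mathbb P^2$. The sheaf $g_*\mathcal O(-K_X)=\mathrm{pr}_{1*}A$ is locally free of rank 2. The evaluation map $g^*g_*\mathcal O(-K_X)\to\mathcal O(-K_X)$ vanishes exactly along $P$, and transversally.

By Kawamata–Viehweg vanishing, $H^1(g^*\mathcal O(1))=0$ and $R^1g_*\mathcal O(-K_X)=0$. So in any one-parameter deformation of $X$, the morphism $g$, the rank 2 bundle and the evaluation map all extend. The zero locus of the extended map is a deformation of $P$, on which the canonical class is trivial. Therefore no small deformation of $X$ is Fano.
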